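\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\sA}{\mathsf A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title[Yang-Mills-Dirac with rough data]{Global well-posedness for the Yang-Mills-Dirac system in two space dimensions with almost charge class data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the (2+1)-dimensional Yang-Mills-Dirac system, with any compact gauge group and any mass, is globally well-posed for large data with spinor in $H^s$, curvature in $H^{s-\frac14}$ and potential in $H^{s+\frac34}$, where $0<s<\frac14$. Both fields may have infinite energy. As a special case, the Yang-Mills equation is globally well-posed below the energy norm. The proof combines the null structure of the equation for the curvature with a modified energy, which is built from local gauges and corrected by a normal form.
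\end{abstract}
\maketitle

\section{Introduction}

Fix a compact Lie group $G\subset U(d)$ and an invariant inner product $(\cdot,\cdot)$ on its Lie algebra $\g$. A potential $A_\mu:\R^{1+2}\to\g$ has covariant derivatives $D_\mu=\partial_\mu+A_\mu$, where $A_\mu$ acts on $\g$-valued fields by the bracket. We write $A=(A_1,A_2)$, $D=(D_1,D_2)$, $\Delta_A=D\cdot D$ and $x^\perp=(-x_2,x_1)$. The components of the curvature are
$$E=\partial_tA-DA_0,\qquad B=\partial_1A_2-\partial_2A_1+[A_1,A_2].$$
Let $\alpha^1,\alpha^2,\alpha^3$ be the Pauli matrices, $\alpha^0=1$ and $\alpha=(\alpha^1,\alpha^2)$. A spinor $\psi:\R^{1+2}\to\mathbb C^2\otimes\mathbb C^d$ has the $\g$-valued current given by $(J_\mu,X)=\psi^*i\alpha^\mu X\psi$ for $X\in\g$. The Yang-Mills-Dirac system with mass $m\in\R$ consists of the evolution equations
\begin{equation}\label{YMD}
D_tE=D^\perp B+(J_1,J_2),\qquad (D_t+\alpha\cdot D+im\alpha^3)\psi=0
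\end{equation}
and the Gauss law $\gamma=0$, where
$$\gamma:=D\cdot E+J_0 .$$
It is invariant under the gauge transformations $A_\mu^g=g^{-1}A_\mu g+g^{-1}\partial_\mu g$, $\psi^g=g^{-1}\psi$. Equations \eqref{YMD} imply $D_t\gamma=0$ and conservation of the charge $\|\psi\|_{L^2}^2$. The conserved energy has no sign, so the natural question for the global theory is how close to $L^2$ the spinor can be taken.

In three space dimensions, Choquet-Bruhat and Christodoulou \cite{CC} constructed small global solutions, and Pecher \cite{P2,P3} proved local well-posedness for rough data. In two dimensions the charge is subcritical. Gr\"unrock and Pecher \cite{GP} used this to solve the Dirac-Klein-Gordon system globally for $\psi\in L^2$. D'Ancona and Selberg \cite{AS} then solved the Maxwell-Dirac system, which is the case $G=U(1)$, for $\psi\in L^2$ and fields of regularity $H^{-1/2}$. Their result is the one closest to ours. Below $L^2$ the abelian problem in Lorenz gauge is ill-posed \cite{ST1}. Both \cite{GP} and \cite{AS} follow a scheme of Colliander, Holmer and Tzirakis \cite{CHT}, which needs the field equation to be linear when $\psi=0$. For non-abelian $G$ it is not.

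For the pure Yang-Mills equation in two dimensions, local results below the energy norm are due to Pecher \cite{P1}. Global results below the energy norm were obtained in three dimensions by Keel, Roy and Tao \cite{KRT} for Maxwell-Klein-Gordon and by Gavrus \cite{Ga} for Yang-Mills. We know of no such result for non-abelian $G$ in two dimensions, even when $\psi=0$.

Here we prove global well-posedness of \eqref{YMD} for every $G$, for large data, and for $\psi\in H^s$ with arbitrarily small $s>0$. We take two ideas from Pecher's local theory for the Yang-Mills equation \cite{P}, which builds on \cite{KS,ST,Te}. First, the curvature is evolved as a separate unknown in a Sobolev space of negative order, and the divergence-free part of the potential is recovered from it, which produces null forms. Second, where wave-Sobolev norms fail, they are supplemented by a mixed space-time norm. Our supplementary norm is of Morrey type, and we use gauges of Coulomb type in place of the Lorenz gauge. The spinorial null structure is that of \cite{AFS}.

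The main difficulty is the following. If the modified energy of the gauge field is about $K^2$, the local theory works on intervals of length $1/K$. We must iterate it about $K/\log K$ times, so the relative growth in one step has to be $O(K^{-1}\log K)$. The null form estimate for the current misses this by a power of the frequency. We remove the loss by a normal form. The correction term is large, but the leading contributions of the potential to its derivative cancel by gauge invariance. The next contribution is a derivative along light rays, see \eqref{WR}. Normal forms go back to Shatah \cite{Sh}, modified energies with a nonresonant correction to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and local Coulomb gauges to Uhlenbeck \cite{U}.

Section 2 states the results. Section 3 contains the function spaces and the gauges, and Section 4 the null form estimates. The local and the global estimates are proved in Sections 5 and 6, and the theorem in Section 7. The normal form is constructed in the appendix.

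\section{Main results}

We impose the gauge condition
\begin{equation}\label{gauge}
A_0=D\cdot\partial_tA,\qquad\text{equivalently}\qquad (1-\Delta_A)A_0=\gamma-J_0 .
\end{equation}
It puts no restriction on the data and is preserved by time-independent gauge transformations. Throughout,
$$0<s<\tfrac14,\qquad r=s-\tfrac14 .$$
Let $\mathcal H^s$ be the set of $(A,E,\psi)\in H^{r+1}\times H^r\times H^s$ with $\gamma\in L^2$. It is a complete metric space for the distance of $(A,E,\psi,\gamma)$ in $H^{r+1}\times H^r\times H^s\times L^2$. It contains all data of this regularity that satisfy the Gauss law. A nonzero $\gamma$ is a static background charge.

\begin{theorem}\label{main}
Data in $H^\infty$ are dense in $\mathcal H^s$, and each has a unique solution of \eqref{YMD}, \eqref{gauge} in $C^\infty(\R,H^\infty)$. For every $T<\infty$ the solution map has a unique continuous extension
$$\mathcal H^s\longrightarrow C^0([-T,T],\mathcal H^s),$$
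which is Lipschitz on bounded sets. The extension yields distributional solutions with $A_0\in C^0(\R,H^{1+2s})$, and $\|\psi\|_{L^2}$ and $\|\gamma\|_{L^2}$ are conserved. In particular the Gauss law is preserved.
\end{theorem}

If $\psi=0$ and $\gamma=0$, then \eqref{gauge} says $A_0=0$. This gives:

\begin{Cor}
The Yang-Mills equation on $\R^{1+2}$ in temporal gauge is globally well-posed, in the sense of Theorem \ref{main}, for data $(A,\partial_tA)\in H^\sigma\times H^{\sigma-1}$, $\frac34<\sigma<1$, that satisfy the Gauss law.
\end{Cor}

\noindent{\bf Remark.} Rough solutions are unique as limits of smooth ones. We do not reach $s=0$, and for $G=U(1)$ the theorem of \cite{AS} allows rougher data than ours.

\medskip
We use the following notation. Frequencies $\lambda,\mu,\nu\ge1$ are dyadic, and $f_\lambda=P_\lambda f$ is the inhomogeneous Littlewood-Paley decomposition in $x$. For $N\ge1$ put
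$$w(\lambda)=\langle\lambda/N\rangle,\qquad \Lambda_N=\langle\nabla/N\rangle,\qquad \|f\|_{H^\rho_N}=\|\Lambda_N^\rho f\|_2 .$$
The $L^2_x$ product is $\langle\cdot,\cdot\rangle$. Space-time norms are taken over an interval $I$ of length at most 1 with left endpoint $t_0$. We set $\D=\partial_t+\alpha\cdot\nabla$, and $\D^{-1}$ is its inverse with zero data at $t_0$. Constants never depend on $N$ or $I$. Unless stated otherwise, $|\rho|<\frac14$.

\section{Preliminaries}

Let $\|f\|_\M=\sup_{x,\ell>0}\ell^{-1/2}\|f\|_{L^2(\{|y-x|<\ell\})}$. If $k_\lambda$ is the kernel of $P_\lambda$, then $|k_\lambda|*|f|^2\lesssim\lambda\|f\|_\M^2$. Cauchy-Schwarz therefore gives
\begin{equation}\label{M1}
\|f_\lambda\|_\infty\lesssim\lambda^{\frac12}\|f\|_\M,\qquad
\|P_\lambda(fh)\|_{\mathcal Z}\lesssim\lambda^{\frac12}\|f\|_\M\|h\|_{\mathcal Z}\quad(\mathcal Z=L^2,\M).
\end{equation}
Both $L^4$ and $L^\infty_{x_2}L^2_{x_1}$ embed in $\M$. Hence
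\begin{equation}\label{M2}
\|f\|_\M\lesssim\ell^{\frac12}\|f\|_2\quad\text{if $\widehat f$ is supported in a strip of width }\ell .
\end{equation}

\begin{Def}
For $\tau\ge1$ let
\begin{align*}
\|U\|_{X^\rho_\tau}^2&=\sum_\lambda w(\lambda)^{2\rho}\big(\|U_\lambda\|_{L^\infty L^2}^2+\tau^{-2}\|\D U_\lambda\|_{L^2L^2}^2\big),\qquad X^\rho=X^\rho_1,\\
\|U\|_{S^\rho}&=\|U\|_{L^\infty H^\rho_N}+\sup_\lambda w(\lambda)^\rho\lambda^{-\frac14}\|U_\lambda\|_{L^4\M},\\
\|f\|_Y&=\sum_\nu\big(\nu^{\frac34}\|f_\nu\|_{L^\infty L^2}+\nu^{\frac12}\|f_\nu\|_{L^4\M}\big).
\end{align*}
\end{Def}

By the energy inequality, $\|U\|_{X^\rho}\sim\|U(t_0)\|_{H^\rho_N}+\|\D U\|_{L^2H^\rho_N}$. This norm is therefore square summable over finitely overlapping frequency regions. From \eqref{M1} and \eqref{M2} we get $Y\subset L^4L^\infty$ and
\begin{equation}\label{Y}
\|f_\nu\|_Y\lesssim\nu\|f_\nu\|_{L^\infty L^2},\qquad \|f_\nu\|_Y\lesssim\nu^{\frac34}w(\nu)^{-\rho}\|f\|_{S^\rho}.
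\end{equation}
The next statement is a form of the improved Strichartz estimate of \cite{KT}.

\begin{prop}\label{Str}
$\|U\|_{S^\rho}\lesssim\|U\|_{X^\rho}$.
\end{prop}
\begin{proof}
By Duhamel's formula we need $\|e^{\pm it|\nabla|}f_\lambda\|_{L^4\M}\lesssim\lambda^{1/4}\|f\|_2$. For $\lambda=1$ use \eqref{M2}. Otherwise we may assume $|\xi_1|\sim\lambda$ on the Fourier support. For fixed $\xi_1$ we have $\partial_{\xi_2}^2|\xi|\sim\lambda^{-1}$, so the kernel in $x_2$ is $O((\lambda/|t|)^{1/2})$. The $TT^*$ argument gives the bound $\lambda^{1/4}$ in $L^4_tL^\infty_{x_2}$. Plancherel and Minkowski turn it into a bound in $L^4_tL^\infty_{x_2}L^2_{x_1}$.
\end{proof}

\begin{prop}\label{prod}
Functions in $C^{1/2}$ are multipliers of $H^\rho_N$, and functions in $L^\infty C^{1/2}$ are multipliers of $S^\rho$. Moreover
\begin{gather}
\|fU\|_{L^4H^\rho_N}+\sup_\lambda w(\lambda)^\rho\lambda^{-\frac14}\|P_\lambda(fU)\|_{L^2\M}\lesssim\|f\|_Y\|U\|_{S^\rho},\label{P1}\\
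\|P_\lambda(fh)\|_2\lesssim\lambda^{\frac14}w(\lambda)^{-r}\|f\|_{H^{3/4}}\|h\|_{H^r_N},\label{P2}\\
\|P_\lambda(fh)\|_2\lesssim\lambda w(\lambda)^{-s}\|f\|_{H^s_N}\|h\|_{H^s_N},\label{P3}\\
\|[\Lambda_N^{2\rho},f]h\|_{H^{-\rho}_N}\lesssim N^{-1}\|\nabla f\|_\infty\|h\|_{H^\rho_N}.\label{P4}
\end{gather}
\end{prop}
\begin{proof}
If $\lambda\not\sim\lambda'$, then $P_\lambda fP_{\lambda'}$ has norm $O(\max(\lambda,\lambda')^{-1/2}\|f\|_{C^{1/2}})$ on $L^2$ and on $\M$. This proves the first sentence.

For \eqref{P1} consider one piece $f_\nu$. For outputs $\lambda\gg\nu$ put it in $L^4L^\infty$. For $\lambda\lesssim\nu$ only $U_{\lesssim\nu}$ enters, and its norm in $L^4\M$ is $O(\nu^{1/4}w(\nu)^{-\rho}\|U\|_{S^\rho})$. Then \eqref{M1} bounds both contributions by $(\lambda/\nu)^{1/4-|\rho|}\|f_\nu\|_Y\|U\|_{S^\rho}$.

For \eqref{P2} use $\|f_{\ll\lambda}\|_\infty\lesssim\lambda^{1/4}\|f\|_{H^{3/4}}$ and, for $\nu\gtrsim\lambda$, $\|P_\lambda(f_\nu h)\|_2\lesssim\lambda\|f_\nu\|_2\|h_{\lesssim\nu}\|_2$. Bernstein's inequality also gives \eqref{P3}, since one factor has frequency $\gtrsim\lambda$.

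In \eqref{P4} we scale to $N=1$. The operator $P_\lambda[\Lambda_1^{2\rho},f]P_{\lambda'}$ has norm $\lesssim\max(\lambda,\lambda')^{-1}(\lambda^{2\rho}+\lambda'^{2\rho})\|\nabla f\|_\infty$ on $L^2$, and these bounds can be summed.
\end{proof}

We call $A\in L^4(O)$ a Coulomb potential on a disc $O$ if it is orthogonal to all gradients of functions in $H^1(O)$.

\begin{prop}\label{gauges}
\textup{(a)} Let $O$ have radius $10$. If $\|A\|_{L^4(O)}$ is small, there is $g\in W^{1,4}(O,G)$, depending smoothly on $A$, such that $A^g$ is a Coulomb potential and $\|A^g\|_4\lesssim\|A\|_4$. A gauge transformation between two small Coulomb potentials is constant.

\textup{(b)} On each ball of $L^2\cap L^4(\R^2)$ there is a map $A\mapsto g$ such that $g-1\in H^1\cap W^{1,4}$ and $\dv A^g\in H^1$ are bounded Lipschitz functions of $A$. If $A\in H^\infty$, then $g-1\in H^\infty$.
\end{prop}
\begin{proof}
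(a) Apply the implicit function theorem to $g=e^\phi$ with $\int_O\phi=0$. This is possible because the Helmholtz projection is bounded on $L^4(O)$. Suppose that $A$ and $A'=A^g$ are Coulomb potentials, and let $\bar g$ be the mean of $g$. Then
$$\|\nabla g\|_2^2=\langle\nabla g,(g-\bar g)A'-A(g-\bar g)\rangle\lesssim(\|A\|_4+\|A'\|_4)\|\nabla g\|_2^2 .$$

(b) After a dilation $\|A\|_4$ is small. We solve $\dv A^{\exp\phi}=\phi$, that is,
$$\phi=(1-\Delta)^{-1}\dv(A^{\exp\phi}-\nabla\phi).$$
The bracket is $O(|A|+|\phi||\nabla\phi|)$, and the right side is a contraction on a small ball of $W^{1,4}\subset L^\infty$. Estimating the bracket and its differences in $L^2$ gives the assertions in $H^1$. The last assertion is elliptic regularity.
\end{proof}

\section{Reformulation of the problem and null structure}

As is classical for Maxwell's equations, we arrange the curvature as a spinor,
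$$\Phi=(B,\,iE_1-E_2)^T\in\mathbb C^2\otimes\g_{\mathbb C}.$$
With $\mathcal A=A_0+\alpha\cdot A$, equations \eqref{YMD} and the Bianchi identity $D_tB=D_1E_2-D_2E_1$ become
\begin{equation}\label{sys}
\D\Phi=-\mathcal A\Phi+\J(\psi,\psi)+(i\gamma,0)^T,\qquad \D\psi=-\mathcal A\psi-im\alpha^3\psi .
\end{equation}
Here $\J(u,v)$ is the sesquilinear map with $\J(\psi,\psi)=(-iJ_0,\,iJ_1-J_2)^T$.

For $\omega\in S^1$ let $e(\omega)=2^{-1/2}(1,\omega_1+i\omega_2)^T$. The half waves $\widehat{U_\pm}=e(\pm\xi/|\xi|)^*\widehat U$ satisfy $(\partial_t\pm i|\nabla|)U_\pm=(\D U)_\pm$. We call $\omega=\pm\xi/|\xi|$ their direction. The map $U\mapsto\alpha^1\overline U$ commutes with $\D$, preserves directions and conjugates the representation of $G$. We use it to regard antilinear arguments as linear ones.

By a \emph{null form} we mean a sum over the signs of expressions
$$Q(U_1,U_2,U_3)=\int_{\xi_1+\xi_2+\xi_3=0}q(\omega_1,\omega_2,\omega_3)\prod_k\widehat{U_{k,\pm_k}}(\xi_k),$$
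where $q$ is smooth and vanishes for $\omega_1=\omega_2=\omega_3$. The indices on which $G$ acts are contracted with a constant tensor. Let $V^1$ be the first component of a spinor $V$. Then
$$\langle\J(u,v),V\rangle\qquad\text{and}\qquad\langle\alpha\cdot(\nabla^\perp|\nabla|^{-1}V^1)U,Z\rangle$$
are null forms. Indeed $e(\omega)^*\alpha e(\omega)=\omega$. Thus $\J(u,v)$ is a multiple of $e(-\omega)\perp e(\omega)$ when $u,v$ are multiples of $e(\omega)$, and $e(\omega)^*(\alpha\cdot\omega^\perp)e(\omega)=0$. The tensor of the first form is $G$-invariant.

Fix the signs and localize $U_k$ to frequency $\lambda_k$. Put $\mu=\min\lambda_k$; the two other frequencies are comparable. Cauchy-Schwarz gives $|Q|\lesssim\mu\prod\|U_k\|_2$.

A \emph{$\theta$-form} is a linear combination, with coefficients bounded in $\ell^1$, of forms
\begin{equation}\label{theta}
\sum_\omega\int\prod_k b_{k,\omega}(-i\nabla)U_{k,\pm_k}\,dx .
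\end{equation}
Here $\omega$ runs over a $\theta$-separated subset of $S^1$, and $b_{k,\omega}$ is a bump function adapted to the sector $|\xi|\sim\lambda_k$, $|\pm_k\xi/|\xi|-\omega|\lesssim\theta$. This means that it is supported there and that its first ten derivatives, in the scaled polar coordinates, are bounded. Putting the lowest frequency in $L^\infty$ shows that a $\theta$-form has norm $O(\mu\theta^{1/2})$ on $(L^2)^3$.

For a multilinear form $T$ and an operator $\mathcal O$, we write $T[\mathcal O]_k$ for $T$ with $\mathcal O$ applied to the $k$-th argument.

\begin{lemma}\label{dec}
Let $\mu\ge2$ and $\theta_*\le1$. Then $Q=Q_*+\sum_{\theta_*<\theta\lesssim1}Q_\theta$, with $\theta$ dyadic and
\begin{equation}\label{nf}
Q_\theta=\frac d{dt}\B_\theta-\sum_k\B_\theta[\D]_k .
\end{equation}
Here $\theta_*^{-1}Q_*$ is a $\theta_*$-form, and $\theta^{-1}Q_\theta$ and $\mu\theta\B_\theta$ are $\theta$-forms. In particular the norms of $Q_*$, $Q_\theta$, $\B_\theta$ on $(L^2)^3$ are $O(\mu\theta_*^{3/2})$, $O(\mu\theta^{3/2})$, $O(\theta^{-1/2})$.
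\end{lemma}
\begin{proof}
Let $r_k=\pm_k|\xi_k|$, $\Omega=r_1+r_2+r_3$ and $\Theta^2=\sum_{k<l}|\omega_k-\omega_l|^2$. We cut $q$ smoothly into the parts $\Theta\lesssim\theta_*$ and $\Theta\sim\theta$. Multiplying the symbol of $Q_\theta$ by $i/\Omega$ defines $\B_\theta$ and gives \eqref{nf}.

On $\sum\xi_k=0$ we have $r_1r_2|\omega_1-\omega_2|^2=\Omega(\Omega-2r_3)$. Multiplying by $r_3$ and summing cyclically, we obtain
$$\frac1\Omega=\frac{\Omega^2-2(r_1^2+r_2^2+r_3^2)}{r_1r_2r_3\,\Theta^2}.$$
As a function of the independent variables $(r_k,\omega_k)$, the right side has size $O((\mu\theta^2)^{-1})$ and is smooth on the scales $(\lambda_k,\theta)$. Also $q=O(\Theta)$. Now localize $\omega_1$ to arcs of length $\theta$, respectively $\theta_*$, and expand in Fourier series.
\end{proof}

\begin{prop}\label{null}
\textup{(a)} For $\nu\ge2$ and $a=\nabla^\perp\Delta^{-1}V^1_\nu$,
\begin{equation}\label{N1}
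\Big|\int_I\langle\alpha\cdot a\,U,Z\rangle dt\Big|\lesssim(\tau/\nu)^{\frac34}\|V_\nu\|_{X^0}\|U\|_{X^\rho}\|Z\|_{X^{-\rho}_\tau}.
\end{equation}
\textup{(b)} Let $U=\D^{-1}\J(u,v)$ with $\|u\|_{X^s},\|v\|_{X^s}\le1$. Then
\begin{equation}\label{N2}
\|U_\lambda\|_{S^0}\lesssim\lambda^{\frac14}w(\lambda)^{-2s}\log2\lambda,\qquad \|U\|_{S^r}\lesssim N^{\frac14}\log2N .
\end{equation}
\end{prop}
\begin{proof}
(a) For fixed frequencies, the time integral of a null form is $O(\mu^{1/4}\tau^{3/4})$ on $X^0\times X^0\times X^0_\tau$. For $\tau\ge\mu$ this is the trivial bound. For $\tau<\mu$ integrate \eqref{nf} with $\theta_*=(\tau/\mu)^{1/2}$. If $U$ and $Z$ have comparable frequencies $\gtrsim\nu$, we sum by Cauchy-Schwarz. Otherwise we use $\sum_{\mu\lesssim\nu}\mu^{1/4}(\nu/\mu)^{|\rho|}\lesssim\nu^{1/4}$.

(b) For fixed frequencies we claim the bound $\mu^{1/4}\log2\mu$ from $X^0\times X^0$ to $S^0$. For $\mu=1$ it follows from the trivial bound and Proposition \ref{Str}. Otherwise take $\theta_*=\mu^{-1/2}$ and write $\B_\theta=\langle Z_\theta,V\rangle$. By Lemma \ref{dec}, $\|Z_\theta\|_{L^\infty L^2}\lesssim\theta^{-1/2}$ and $\|U_\lambda-\sum Z_\theta\|_{X^0}\lesssim\mu^{1/4}$. It remains to estimate $Z_\theta$ in $L^4\M$.

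If $\lambda=\mu$, we apply \eqref{M2} to each sector and get $(\mu\theta)^{1/2}\theta^{-1/2}=\mu^{1/2}$. There are $O(\log2\mu)$ values of $\theta$. If $\lambda>\mu$, we put the input of frequency $\mu$ in $L^\infty$ and the other input in $L^4\M$, and get $\theta^{-1/2}\lambda^{1/4}$. This proves the claim. Summation over the input frequencies gives \eqref{N2}.
\end{proof}

\section{Proof of the local estimates}

In temporal gauge the equations for $(A,E,B,\psi)$ form a symmetric hyperbolic system with quadratic nonlinearity. Data in $H^\infty$ therefore have a unique maximal solution in $H^\infty$. Since $\partial_tA=E$, it can be continued as long as
\begin{equation}\label{cont}
\int(\|\Phi\|_\infty+\|\psi\|_\infty)\,dt<\infty .
\end{equation}
We pass to the gauge \eqref{gauge} by solving $\partial_tg=\big((1-\Delta_A)^{-1}D\cdot E\big)g$, $g(0)=1$, and this step is reversible. So the same statements hold in the gauge \eqref{gauge}.

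\begin{prop}\label{local}
For each $R$ there is $T>0$ such that data in $H^\infty$ with
\begin{equation}\label{R}
\|A\|_{L^2\cap L^4}+\|\Phi\|_{H^r}+\|\psi\|_{H^s}+\|\gamma\|_2\le R
\end{equation}
have a smooth solution on $[0,T]$. For such data, the solution in $C^0([0,T],\mathcal H^s)$ and $A_0$ in $C^0([0,T],H^{1+2s})$ are bounded and Lipschitz on bounded subsets of $\mathcal H^s$.
\end{prop}
\begin{proof}
We take $N=1$. Assume first that also $\|\dv A(0)\|_{H^1}\le R$, so that $\|A(0)\|_{H^{r+1}}\le C_R$. Put
\begin{gather*}
n_1=\|\psi\|_{X^s}+\|\gamma\|_{L^\infty L^2},\qquad n_2=\|\Phi\|_{S^r},\\
n_3=\|\Lambda_1A\|_{S^r},\qquad n_4=\|A_0\|_{L^\infty H^{1+2s}},
\end{gather*}
and $n=\sum n_k$. By \eqref{Y}, $\|(A_0,A)\|_Y\lesssim n$. Let $p$ denote polynomials with coefficients depending on $R$. From \eqref{sys}, $D_t\gamma=0$, \eqref{P1} and \eqref{N2} we get
$$n_1\lesssim R+T^{\frac14}p(n),\qquad n_2\lesssim R+n_1^2+T^{\frac14}p(n).$$

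Sobolev's inequality gives $\|J_0\|_{H^{2s-1}}\lesssim n_1^2$. Testing \eqref{gauge} with $A_0$ bounds $A_0$ in $H^1$. Then $[A,A_0]$ is bounded in $H^{1/2}$ and $(\Delta_A-\Delta)A_0$ in $H^{-1/2}$. Hence
$$n_4+\|DA_0\|_{L^\infty H^{2s}}\le p(n_1+n_3).$$

By \eqref{M2}, $L^\infty H^{2s}\subset S^r$, so $\|\partial_tA\|_{S^r}\le p(n)$. Integration in time then controls $P_{\le M}A$. For the remaining frequencies we use
\begin{gather*}
P_{>M}A=P_{>M}\Delta^{-1}\big(\nabla^\perp(B-[A_1,A_2])+\nabla\dv A\big),\\
\partial_t\dv A=A_0-\sum_l[A_l,\partial_tA_l].
\end{gather*}
We estimate $[A_1,A_2]$ in $L^\infty(L^2\cap L^4)$ and the last sum by \eqref{P1}. The result is
$$n_3\lesssim C_R+n_2+(M^r+M^2T^{\frac14})p(n).$$

Up to small terms, each $n_k$ is thus bounded by the data and the preceding $n_l$. Choose $M$ large and then $T$ small. A continuity argument gives $n\le C_R$ on the part of $[0,T]$ where the solution exists.

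The equations used are multilinear, and the difference of two potentials $A_0,A_0'$ solves \eqref{gauge} with the additional source $(\Delta_A-\Delta_{A'})A_0'$. The same inequalities therefore bound the difference of two solutions by the distance of their data in $\mathcal H^s$ plus $\|\dv(A-A')(0)\|_{H^1}$. We apply this to spatial translates of one solution and obtain $\nabla\Phi\in S^r$ and $\nabla\psi\in X^s$. This implies \eqref{cont}, so the solution exists on $[0,T]$.

For general data we first apply the transformation $g$ of Proposition \ref{gauges}(b). Since $g-1\in W^{1,4}$, it is a multiplier of $H^\sigma$ for $|\sigma|\le1$. The new data satisfy the assumptions above with $C_R$ in place of $R$, and they are Lipschitz functions of the old data. We transform back by $A(t)-A(0)=g(A^g(t)-A^g(0))g^{-1}$.
\end{proof}

\section{Proof of the global estimates}

Consider a smooth solution, and let $q\ge1+|m|+\|\psi\|_2+\|\gamma\|_2$. Constants may now depend on $q$. For a large number $K$ we replace $A_\mu,\Phi,\gamma,\psi$ by
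$$K^{-1}A_\mu,\qquad K^{-2}\Phi,\qquad K^{-3}\gamma,\qquad u=K^{-1}\psi,$$
all evaluated at $(t/K,x/K)$. Then $\|u\|_2\le q$, $\|\gamma\|_2\le qK^{-2}$, and
\begin{equation}\label{sysK}
\D\Phi=-\mathcal A\Phi+K^{-1}\J(u,u)+(i\gamma,0)^T,\qquad \D u=-\mathcal Au-iK^{-1}m\alpha^3u .
\end{equation}
We set
$$N=K^{3/2},\qquad \|U\|_{\rho,A}=\|(1-N^{-2}\Delta_A)^{\rho/2}U\|_2 .$$
Let $O_j$ be the disc of radius 10 about $j\in\mathbb Z^2$. A small number $\epsilon>0$ will be fixed independently of $K$, and $K$ is large depending on $\epsilon$.

\begin{Def}
The solution has \emph{size $C$ at scale $K$} at a given time if the rescaled fields satisfy $\|\Phi\|_{r,A}\le C\epsilon$ and $\|u\|_{s,A}\le2Cq$, and if on every $O_j$ there is $g\in W^{1,4}$ with $\|A^g\|_{L^4(O_j)}\le C\epsilon$.
\end{Def}

\begin{prop}\label{global}
There are $\epsilon,c,C_1,K_0>0$ with the following property. If $K\ge K_0$ and the solution has size $1$ at scale $K$ at some time, then it has size $C_1$ at scale $K$ for a further time $cK/\log K$, as long as it exists. In the original variables this time is $c/\log K$.
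\end{prop}

We prepare the proof by three lemmas. On a time interval where $A$ is locally gauge equivalent to small potentials, Proposition \ref{gauges}(a) gives Coulomb gauges $g_j(t)$ on $O_j$. We mark fields in these gauges by $(j)$. The free constant in $g_j(t)$ is fixed by $\int_{O_j}A_0^{(j)}=0$, which is an ordinary differential equation. Then $g_j$ is smooth in $t$ with values in $W^{1,4}$, and smooth inside $O_j$ by elliptic regularity. The transition functions satisfy
\begin{equation}\label{trans}
|\nabla(g_k^{-1}g_j)|\lesssim|A^{(j)}|+|A^{(k)}| ,
\end{equation}
so they are bounded in $W^{1,4}$.

A \emph{cutoff} on $O_j$ is the translate of a fixed function in $C_c^\infty(O_0)$, on which constants may depend. Choose cutoffs $\chi_j$, supported within distance 1 of $j$, with $\sum\chi_j^2=1$. Choose cutoffs $\tilde\chi_j$, supported within distance 2 of $j$, which equal 1 near the support of $\chi_j$. Define
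$$\mathcal E=\sum_j\|\chi_j\Phi^{(j)}\|_{H^r_N}^2,\qquad \mathcal Q=\sum_j\|\chi_ju^{(j)}\|_{H^s_N}^2 .$$
The map $U\mapsto(\chi_jU^{(j)})_j$ is an isometry on $L^2$. By the diamagnetic and Sobolev inequalities, it and its adjoint are bounded between the norms $\|\cdot\|_{1,A}$ and $\ell^2H^1_N$. Interpolation and duality give
\begin{equation}\label{equiv}
\mathcal E\sim\|\Phi\|_{r,A}^2,\qquad \mathcal Q\sim\|u\|_{s,A}^2 .
\end{equation}
In the lemmas we assume, with a small absolute constant $\delta$,
\begin{equation}\label{boot}
\sup_j\|A^{(j)}\|_{L^4(O_j)}\le\delta,\qquad \mathcal E\lesssim\epsilon^2,\qquad \mathcal Q\lesssim1 .
\end{equation}
Put $c_j(t)=\sum_{|k-j|\le11}\|\chi_k\Phi^{(k)}\|_{H^r_N}$. For a cutoff $\zeta$ on $O_j$ we have
\begin{equation}\label{patch}
\zeta U^{(j)}=\sum_k(\zeta\chi_k\,g_j^{-1}g_k)\cdot\chi_kU^{(k)},
\end{equation}
and Proposition \ref{prod} applies to the factors in brackets. In particular $\|\zeta\Phi^{(j)}\|_{H^r_N}\lesssim c_j$. We drop $(j)$ when only one gauge occurs.

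\begin{lemma}\label{ell}
For each cutoff $\zeta$ on $O_j$, at each time,
\begin{gather*}
\|(A_0,A)\|_{L^4(O_j)}+\|\Lambda_1(\zeta A)\|_{H^r_N}\lesssim c_j,\\
\|\zeta A_0\|_{H^1}\lesssim c_j+\|\zeta(\gamma-K^{-1}J_0)\|_{H^{-1}}\lesssim\epsilon .
\end{gather*}
Moreover $f=(\zeta A_0,\ \zeta A-\nabla^\perp\Delta^{-1}P_{>1}(\zeta B))$ satisfies
\begin{equation}\label{rem}
\nu\|f_\nu\|_2\lesssim\epsilon\nu^{-\frac34}w(\nu)^{-r}+K^{-1}w(\nu)^{-s}.
\end{equation}
\end{lemma}
\begin{proof}
Functions in $W^{1,4}$ multiply $W^{1,4/3}$. Extension by zero maps $W^{1,4/3}(O_j)$ to $H^{1/4}(\R^2)$. Inserting $\sum\chi_k^2=1$, we get
$$\Big|\int_{O_j}\Phi\,\phi\Big|\lesssim c_j\|\phi\|_{W^{1,4/3}(O_j)}.$$
The Coulomb condition gives $A=\nabla^\perp\phi$ with $\phi\in W_0^{1,4}$ and $\Delta\phi=B-[A_1,A_2]$. Hence $\|A\|_4\lesssim c_j+\delta\|A\|_4$. Next, $\partial_tA=E+\nabla A_0+[A,A_0]$ is orthogonal to gradients. We test it with $\nabla\phi$, where $\phi$ solves the Neumann problem for a source in $L^{4/3}$ of mean zero. This gives $\|A_0\|_4\lesssim c_j+\delta\|A_0\|_4$.

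The assertions on $\zeta A$ now follow from
$$\dv(\zeta A)=\nabla\zeta\cdot A,\qquad \curl(\zeta A)=\zeta B-\zeta[A_1,A_2]+\nabla^\perp\zeta\cdot A .$$
We first estimate the lower order terms in $L^2$, which gives the bound for $\Lambda_1(\zeta A)$. We then use this bound for a larger cutoff and apply \eqref{P2} to $\nabla(\zeta[A_1,A_2])$, which gives \eqref{rem}.

For $A_0$ we have
$$\Delta A_0=K^{-1}J_0-\gamma+\sum_l[A_l,E_l]-\dv[A,A_0].$$
Since $[A,A_0]\in L^2$, \eqref{P2} and \eqref{P3} give the interior $H^1$ bound. We then write the last term as $\sum_l[A_l,\partial_lA_0]$ and use \eqref{P2} and \eqref{P3} again. This gives \eqref{rem}.
\end{proof}

For $\omega\in S^1$ we write $L=\partial_t+\omega\cdot\nabla$, $\partial_y=\omega^\perp\cdot\nabla$, $A_L=A_0+\omega\cdot A$ and $A_y=\omega^\perp\cdot A$. We call a $\g$-valued potential $\sA=(\sA_0,\sA_1,\sA_2)$ on $I\times\R^2$ \emph{admissible} if it has the following two properties.

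First, $\sA=(0,a)+\sA'$, where $a=\nabla^\perp\Delta^{-1}P_{>1}V^1$ and
\begin{equation}\label{adm}\|V\|_{X^r}\lesssim1,\qquad \|\sA'_\nu\|_Y\lesssim\nu^{-\frac34}w(\nu)^{-r}+K^{-1}(\log K)w(\nu)^{-s}.
\end{equation}
By \eqref{Y} this implies $\|a_\nu\|_Y\lesssim\nu^{-1/4}w(\nu)^{-r}$ and $\|\sA\|_Y\lesssim1$.

Second, let $\nu\le K$ and $\omega\in S^1$. Then $\nabla P_{\le\nu}\sA$ and $\partial_tP_{\le\nu}\sA_y$ are $O(\nu)$ in $L^\infty$, and
\begin{equation}\label{WR}
\partial_yP_{\le\nu}\sA_L=LW+R,\qquad \|W\|_{L^2L^\infty}+\|R\|_{L^2L^\infty}\lesssim1,
\end{equation}
where $W$ has frequency $\lesssim\nu$.

\begin{lemma}\label{unit}
Let \eqref{boot} hold on $I$. There are numbers $d_j$ with $\sum d_j^2\lesssim1$ such that the following holds for each cutoff $\zeta$ on $O_j$. If $U^\flat=K^{-1}\D^{-1}(\zeta\J(u,u))$ and $U^\sharp=\zeta\Phi-U^\flat$, then
\begin{equation}\label{sharp}
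\|\zeta u\|_{X^s}+\|U^\sharp\|_{X^r}\lesssim d_j,\qquad \|U^\flat\|_{S^r}\lesssim d_jK^{-\frac58}\log K .
\end{equation}
Moreover $\zeta(A_0,A)$ is admissible.
\end{lemma}
\begin{proof}
Let $\sigma=\sup_j\|\chi_j\Phi^{(j)}\|_{S^r}$. From \eqref{patch}, \eqref{rem} and \eqref{Y} we get $\|\zeta(A_0,A)\|_Y\lesssim\sigma+\epsilon$.

Suppose that $\sigma$ is small. Multiply \eqref{sysK} by $\chi_j$ or $\tilde\chi_j$. The term with the potential is absorbed by \eqref{P1}, and the term with the gradient of the cutoff is estimated by \eqref{patch}. Thus $\|\chi_ju\|_{X^s}$ and $\|\tilde\chi_ju\|_{X^s}$ are bounded in $\ell^2_j$. By \eqref{N2} and $K^{-1}N^{1/4}=K^{-5/8}$, we also get
$$\|\chi_j\Phi\|_{S^r}\lesssim c_j(t_0)+\|c_j\|_{L^2(I)}+\|\gamma\|_{L^2(I\times O_j)}+K^{-\frac58}(\log K)\|\chi_ju\|_{X^s}.$$
Hence $\sigma\lesssim\epsilon$. The smallness assumption is removed by continuity in the length of $I$. Indeed, the $L^\infty H^r_N$ part of $\sigma$ is $O(\epsilon)$ by \eqref{boot}. The other part is continuous and vanishes initially, because for a smooth solution $\chi_j\Phi^{(j)}$ is bounded in $H^1$ uniformly in $j$ and $t$.

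Now \eqref{patch} bounds $\|\zeta\Phi\|_{S^r}+\|\zeta u\|_{S^s}$ in $\ell^2_j$ for every cutoff. Then \eqref{sysK}, \eqref{P1} and \eqref{N2} give \eqref{sharp}. With $V=U^\sharp$, \eqref{adm} follows from \eqref{rem}, \eqref{N2} and \eqref{Y}. The $L^\infty$ bounds follow from Lemma \ref{ell}, Bernstein's inequality and $\partial_tA=E+DA_0$.

It remains to prove \eqref{WR}. By the definition of the curvature,
$$\partial_y(\zeta A_L)=L(\zeta A_y)-\zeta(\omega^\perp\cdot E+B)+O_{L^2L^\infty}(1),$$
where the error consists of $\zeta[A_L,A_y]$ and terms with $\nabla\zeta$. Put $\phi=P_{>1}\Delta^{-1}\curl(\zeta E)$. The Hodge decomposition gives
\begin{align*}
L\phi={}&P_{>1}\big(\zeta(\omega^\perp\cdot E+B)\big)-P_{>1}\Delta^{-1}\partial_y\dv(\zeta E)\\
&+P_{>1}\Delta^{-1}\curl\big(\partial_t(\zeta E)-\nabla^\perp(\zeta B)\big).
\end{align*}
The expressions $\dv(\zeta E)$ and $\partial_t(\zeta E)-\nabla^\perp(\zeta B)$ are real components of $\D(\zeta\Phi)$. By \eqref{sysK}, \eqref{P1} and \eqref{M1},
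$$\sum_{\lambda\le K}\lambda^{-1}\|P_\lambda\D(\zeta\Phi)\|_{L^2L^\infty}\lesssim\sum_{\lambda\le K}(\lambda^{-\frac14}+\lambda K^{-1})\lesssim1 .$$
Also $\|\phi\|_Y\lesssim1$. So \eqref{WR} holds with $W=P_{\le\nu}(\zeta A_y-\phi)$.
\end{proof}

The next lemma shows that the fluxes between the discs cancel, although they are computed in different gauges. From now on $\eta$ denotes a function of time with $|\eta|+|\eta'|\lesssim1$.

\begin{lemma}\label{flux}
Let $T$ be a bilinear or trilinear form, obtained by contracting a form on $\mathbb C^2$-valued functions with a $G$-invariant tensor. Suppose that for scalar $f$ and all $l,l'$
\begin{equation}\label{move}
|T[f]_l-T[f]_{l'}|\le\kappa\|\nabla f\|_\infty\prod_n\|U_n\|_{H_N^{\rho_n}} .
\end{equation}
Let each $U_l$ be $\Phi$, with $\rho_l=r$, or $u$, with $\rho_l=s$, possibly conjugated or multiplied by a Pauli matrix. Let $\zeta_{l,j}$ be cutoffs supported within distance $2$ of $j$, such that $h_j=\prod_l\zeta_{l,j}$ satisfies $\sum_jh_j=0$. Then
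$$\Big|\int_I\eta\sum_jT(\zeta_{1,j}U_1^{(j)},\zeta_{2,j}U_2^{(j)},\dots)\,dt\Big|\lesssim\kappa .$$
\end{lemma}
\begin{proof}
Insert $\sum_k\chi_k^2=1$ in the first argument. Only $|j-k|\le3$ contributes. By \eqref{move} we may move the cutoffs between the arguments, and so replace the term with indices $(j,k)$ by
$$T(\chi_k^2h_jU_1^{(j)},\tilde\chi_kU_2^{(j)},\dots).$$
Write $U_l^{(j)}=g\cdot U_l^{(k)}$. By \eqref{trans} and Lemma \ref{unit}, $g$ is bounded in $L^\infty C^{1/2}\cap L^4W^{1,\infty}$ near the support of $\tilde\chi_k$. We cut off its matrix entries and move them, one at a time, into the first argument. There they cancel, since the tensor is invariant. We are left with
$$T(\chi_k^2h_jU_1^{(k)},\tilde\chi_kU_2^{(k)},\dots),$$
whose sum over $j$ is zero. The errors add up to $O(\kappa\sum d_j^2)$.
\end{proof}

The following proposition is proved in the appendix. We put
$$Q_N(U_1,U_2,U_3)=\langle\J(U_2,U_3),\Lambda_N^{2r}U_1\rangle,\qquad(\rho_1,\rho_2,\rho_3)=(r,s,s).$$

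\begin{prop}\label{NF}
There are trilinear forms $Q_{\rm res}$ and $\B$, with the same invariant tensor as $Q_N$, such that
\begin{gather}
Q_N=Q_{\rm res}+\frac d{dt}\B-\sum_k\B[\D]_k,\label{NF1}\\
|Q_{\rm res}|+K^{-\frac12}|\B|\lesssim(\log K)\prod\|U_k\|_{H_N^{\rho_k}} .\label{NF2}
\end{gather}
The form $\B$ satisfies \eqref{move} with $\kappa\lesssim\log K$. If $\sA$ is admissible and $\eta$ vanishes at the endpoints of $I$, then
\begin{equation}\label{NF3}
\Big|\int_I\eta\sum_k\B[\sA_0+\alpha^1\sA_1+\alpha^2\sA_2]_k\,dt\Big|\lesssim(\log K)\prod\|U_k\|_{X^{\rho_k}} .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{global}]
We claim that, if \eqref{boot} holds on $[t_1,t]$, then
\begin{equation}\label{almost}
|\mathcal E(t)-\mathcal E(t_1)|+|\mathcal Q(t)-\mathcal Q(t_1)|\lesssim\big((t-t_1)K^{-1}+K^{-\frac12}\big)\log K .
\end{equation}
This suffices. Indeed, at the initial time $t_1$, \eqref{equiv} gives $\mathcal E\le C_0\epsilon^2$ and $\mathcal Q\le C_0$. Assume \eqref{boot} with twice these constants. For $t-t_1\le cK/\log K$, \eqref{almost} improves both bounds. Lemma \ref{ell} improves the bound $\delta$ to $O(\epsilon)$. By Proposition \ref{gauges}(a) the gauges can then be continued, uniformly in $j$. A continuity argument and \eqref{equiv} finish the proof.

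To prove \eqref{almost}, let $U=\chi_j\Phi$ and $\rho=r$, or $U=\chi_ju$ and $\rho=s$. We have
$$\frac d{dt}\|U\|_{H^\rho_N}^2=2\operatorname{Re}\langle\D U,\Lambda_N^{2\rho}U\rangle .$$
We insert \eqref{sysK}, integrate over an interval $I$ and sum over $j$. The mass term drops out, and $\gamma$ contributes $O(K^{-2})$. Three terms remain.

\smallskip\noindent{\bf A.} \emph{The gradient of $\chi_j$.} Since $\sum\chi_j\nabla\chi_j=0$, Lemma \ref{flux} and \eqref{P4} give $O(N^{-1})$.

\smallskip\noindent{\bf B.} \emph{The potential.} We may replace it by an admissible $\sA$, using a cutoff equal to 1 on the support of $\tilde\chi_j$. As $\mathcal A$ is skew-adjoint, we must estimate $\int_I\langle[\Lambda_N^{2\rho},\mathcal A]U,U\rangle dt$. By \eqref{P4} for $\nu\le N$ and \eqref{P1} for $\nu>N$,
\begin{equation}\label{comm}
\int_I|\langle[\Lambda_N^{2\rho},f_\nu]U,U'\rangle|\,dt\lesssim\min(1,\nu/N)\|f_\nu\|_Y\|U\|_{S^\rho}\|U'\|_{S^\rho}.
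\end{equation}
By \eqref{adm}, $\sA'$ therefore contributes $O(d_j^2(N^{-3/4}+K^{-1}\log K))$.

For $a$ we split $U=U^\sharp+U^\flat$, where $U^\flat=0$ in the case of the spinor. By \eqref{comm} and \eqref{sharp}, the terms containing $U^\flat$ contribute
$$O(d_j^2N^{-\frac14}K^{-\frac58}\log K)=O(d_j^2K^{-1}\log K).$$
The term with two factors $U^\sharp$ is bounded by
$$d_j^2\sum_\nu\min(1,\nu/N)\,\nu^{-\frac34}w(\nu)^{-r}\lesssim d_j^2N^{-\frac34}.$$
For $\nu>N$ this follows directly from \eqref{N1}. For $\nu\le N$, split $\Lambda_N^{2\rho}$ into its part at frequencies $\lesssim N$ and its dyadic parts at $\lambda\gg N$. Their kernels $k$ have first moments $O(N^{-1})$ and $O(N^{-1}w(\lambda)^{2\rho})$. We then use
\begin{equation}\label{ker}
[k*,f]U(x)=-\int_0^1\!\!\int k(h)\,h\cdot\nabla f(x-zh)\,U(x-h)\,dh\,dz,
\end{equation}
apply \eqref{N1} to the translates, and sum over $\lambda$ by Cauchy-Schwarz.

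Since $N^{-3/4}=K^{-9/8}$, the terms considered so far are $O(K^{-1}\log K)$ on each $I$. This proves \eqref{almost} for $\mathcal Q$.

\smallskip\noindent{\bf C.} \emph{The current.} It contributes $2K^{-1}\operatorname{Re}\mathcal C(t)$ to $\mathcal E'$, where
$$\mathcal C(t)=\sum_jQ_N(\chi_j\Phi,\chi_ju,\tilde\chi_ju).$$
Define $\mathcal R(t)$ in the same way with $\B$ in place of $Q_N$. By \eqref{NF2}, $|\mathcal R|\lesssim K^{1/2}\log K$. We claim that
\begin{equation}\label{C}
\Big|\operatorname{Re}\int_I\eta\,\mathcal C\,dt\Big|\lesssim K^{\frac12}\log K,\qquad
\Big|\operatorname{Re}\int_I(\eta\,\mathcal C+\eta'\mathcal R)\,dt\Big|\lesssim\log K,
\end{equation}
the second provided $\eta$ vanishes at the endpoints of $I$.

Split $\chi_j\Phi=U^\sharp+U^\flat$. We have
$$\operatorname{Re}Q_N(U^\flat,\chi_ju,\tilde\chi_ju)=\frac K2\,\frac d{dt}\|U^\flat\|_{H^r_N}^2 ,$$
so this part contributes $O(K^{-1/4}\log^2K)$. To the part with $U^\sharp$ we apply \eqref{NF1}. With \eqref{NF2} this gives the first claim.

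For the second claim, $Q_{\rm res}$ is acceptable by \eqref{NF2}. By the same estimate, an argument of $\B$ of size $O(d_jK^{-1/2})$ in $L^2H_N^{\rho_k}$ gives an acceptable term. This covers the mass terms, $\gamma$ and $\mathcal AU^\flat$, and it allows us to exchange $U^\sharp$ and $\chi_j\Phi$. The total derivative then cancels $\eta'\mathcal R$. The three terms with the potential are estimated together by \eqref{NF3}. The terms with gradients of cutoffs are estimated by Lemma \ref{flux}, since $\sum\chi_j\nabla\chi_j=0$ and $\chi_j^2\nabla\tilde\chi_j=0$. This proves \eqref{C}.

Finally take a partition of unity of $[t_1,t]$ on the unit scale. Use the first estimate in \eqref{C} at the two ends and the second in between. The terms with $\mathcal R$ telescope, and we obtain \eqref{almost}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We treat positive times; the argument for negative times is the same. Consider smooth data in a bounded subset of $\mathcal H^s$, and fix $T<\infty$.

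\smallskip\noindent{\bf 1.} \emph{Gauge invariant bounds.} In the original variables,
$$\|\Phi\|_{r,A}=K^{-1}\|(1-K^{-5}\Delta_A)^{r/2}\Phi\|_2,\qquad \|u\|_{s,A}=\|(1-K^{-5}\Delta_A)^{s/2}\psi\|_2 .$$
Replace $K$ by $bK$ with $b\ge2$. By the spectral theorem, the first quantity is multiplied by at most $b^{-1-5r/2}\le b^{-3/8}$. The square of the second becomes at most $q^2+b^{-5s}\|u\|_{s,A}^2$. Each new disc lies in an old one, and the $L^4$ norm of the rescaled potential is multiplied by at most $b^{-1/2}$. So there is $b_0$ such that size $C_1$ at scale $K$ implies size 1 at all scales $\ge b_0K$.

At $t=0$ the covariant and the ordinary Sobolev norms of order $|\sigma|\le1$ are equivalent, with constants depending on $\|A\|_4$. The same computation shows that the data have size 1 at some scale $K_1\ge K_0$. We apply Proposition \ref{global} successively with $K=b_0^nK_1$. Since
$$\sum_n\frac{c}{\log(b_0^nK_1)}=\infty,$$
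finitely many steps reach $T$. Hence there is one scale $K$, depending only on $T$ and the bound on the data, at which the solution has size 1 on the part of $[0,T]$ where it exists.

\smallskip\noindent{\bf 2.} \emph{The potential in the gauge \eqref{gauge}.} We rescale with this $K$ and let constants depend on it. Testing \eqref{gauge} with $A_0$ bounds $\|A_0\|_2+\|DA_0\|_2$. Here we use the diamagnetic inequality and the bound for $u$ in $L^{2/(1-s)}$, which follows from \eqref{equiv}.

Let $H=g_j^{-1}\partial_tg_j=A_0^{(j)}-g_j^{-1}A_0g_j$. Then
$$\partial_t(\nabla g_j\,g_j^{-1})=g_j(\nabla H)g_j^{-1},\qquad \partial_tA^{(j)}=g_j^{-1}(\partial_tA)g_j+D^{(j)}H .$$
Taking the covariant divergence of the second identity, we obtain
$$\Delta_{A^{(j)}}H=\sum_l[A_l^{(j)},\partial_tA_l^{(j)}]-K^{-2}g_j^{-1}A_0g_j .$$
By Lemma \ref{ell} and \eqref{P2}, we have interior bounds for $H$ in $H^1$ and for the right side in $H^{-1/2}\subset W^{-1,4}$. These bounds are square summable in $j$, uniformly in time. Since $A^{(j)}$ is bounded in $L^8$ in the interior, the same is true of $(\Delta_{A^{(j)}}-\Delta)H$ in $W^{-1,4}$. Elliptic regularity bounds $\nabla H$ in $L^4(O_j')$, where $O_j'$ is the unit disc about $j$. With all norms taken in $L^4(O_j')$,
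$$\|A(t)\|\lesssim\|A(0)\|+\|A^{(j)}(0)\|+\|A^{(j)}(t)\|+\int_0^t\|\nabla H\|\,dt' .$$
The right side is bounded in $\ell^2_j$. So $A(t)$ is bounded in $L^2\cap L^4$. Together with step 1, this gives \eqref{R} with a uniform $R$.

Proposition \ref{local} can therefore be iterated with a fixed time step. The smooth solutions exist on $[0,T]$, and they and $A_0$ are bounded Lipschitz functions of the data.

\smallskip\noindent{\bf 3.} \emph{Density.} Let $(A,E,\psi)\in\mathcal H^s$, and let $(A_n,E_n',\psi_n,\gamma_n)$ be the result of applying $P_{\le n}$ to $(A,E,\psi,\gamma)$. Write $D_n$ for the covariant gradient of $A_n$. By \eqref{P2} and \eqref{P3},
$$f_n=D_n\cdot E_n'+J_0(\psi_n)-\gamma_n\to0\quad\text{in }H^{-1}.$$
Hence $\phi_n=(1-\Delta_{A_n})^{-1}f_n\in H^\infty$ tends to 0 in $H^1$. With $E_n=E_n'+D_n\phi_n$ we get $D_n\cdot E_n+J_0(\psi_n)=\gamma_n+\phi_n$. Thus $(A_n,E_n,\psi_n)\to(A,E,\psi)$ in $\mathcal H^s$.

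The solution map now extends by completeness. All products in \eqref{YMD} and \eqref{gauge} converge as distributions, and the conservation laws pass to the limit. \qed

\section{Appendix: Proof of Proposition \ref{NF}}

Fix the signs and the frequencies $\lambda_k$, with minimum $\mu$ and maximum $\bar\lambda$. If $\mu$ is below a large absolute constant, we put the whole term into $Q_{\rm res}$. Otherwise let
$$n=\min(\mu,N)^{\frac13}\le K^{\frac12},\qquad \theta_*=(\mu n)^{-\frac12},$$
and apply Lemma \ref{dec}. The symbol of $w(\lambda_1)^{-2r}\Lambda_N^{2r}$ is absorbed in the bump functions. Let $Q_{\rm res}$ collect the forms $Q_*$, and let $\B$ be the sum of all $\B_\theta$. This gives \eqref{NF1}.

\smallskip\noindent{\bf 1.} \emph{Summation and proof of \eqref{NF2}.} Normalize $U_k$ in the norm under consideration, $H_N^{\rho_k}$ or $X^{\rho_k}$. Let $\beta_k(\lambda)$ be the norm of its part at frequencies $\sim\lambda$, so that $\|\beta_k\|_{\ell^2}\lesssim1$. Since $r-s=-\frac14$, the weights contribute
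$$w(\lambda_1)^rw(\lambda_2)^{-s}w(\lambda_3)^{-s}\lesssim w(\mu)^{-\frac14}w(\bar\lambda)^{-s}.$$
Put $\Pi=w(\bar\lambda)^{-s}\sum_{k<l}\beta_k(\lambda_k)\beta_l(\lambda_l)$. The sum of $\Pi$ over all frequency triples is $O(\log K)$. Indeed, if the frequency missing from a product is the lowest one, its summation costs $\log\bar\lambda$, and we use Cauchy-Schwarz in the other two. Otherwise it is determined by the other two, and each of these costs $(\log K)^{1/2}$.

By the choice of $\theta_*$ we have $\mu\theta_*^{3/2}w(\mu)^{-1/4}\sim1$. This proves the bound for $Q_{\rm res}$.

We say that a term has \emph{gain} $\delta_\theta$ if it is $O(\delta_\theta\,\theta^{-1/2}w(\mu)^{-1/4}\Pi)$. Thus $\B_\theta$ has gain 1. We call a gain \emph{sufficient} if
\begin{equation}\label{gain}
\sum_{\theta>\theta_*}\delta_\theta\,\theta^{-\frac12}w(\mu)^{-\frac14}\sim n^{\frac34}\sum_{\theta>\theta_*}\delta_\theta(\mu\theta^2)^{-\frac14}\lesssim1 .
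\end{equation}
For $\delta_\theta=1$ the sum is $O(n)$, which proves the bound for $\B$. With $\tau=\max(1,\mu\theta^2)$, the gains
\begin{equation}\label{list}
\frac1n,\qquad \frac{\tau}{\mu\theta},\qquad \theta^{\frac34},\qquad \min\big(K^{-\frac14},(\tau/K)^{\frac34}\big)
\end{equation}
are all sufficient. Indeed, the sums in \eqref{gain} are bounded respectively by constant multiples of
$$1,\qquad n^{\frac32}\mu^{-\frac12}+n^{\frac34}\mu^{-\frac14},\qquad 1,\qquad nK^{-\frac34}+n^{\frac34}K^{-\frac5{12}} .$$

\smallskip\noindent{\bf 2.} \emph{Proof of \eqref{move}.} The part $P_{>\mu/100}f$ has $C^{1/2}$ norm $O(\mu^{-1/2}\|\nabla f\|_\infty)$, and $\mu^{-1/2}\le1/n$. For the other part we use the representation \eqref{theta} and commute $f$ past $b_{k,\omega}(-i\nabla)$. The resulting term does not depend on $k$.

For the commutator we use \eqref{ker}. If $\check b$ is the kernel of $b_{k,\omega}(-i\nabla)$, then
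\begin{equation}\label{kernels}
\lambda_k(h\cdot\omega)\check b(h)\qquad\text{and}\qquad\lambda_k\theta(h\cdot\omega^\perp)\check b(h)
\end{equation}
have $L^1$ norm $O(1)$ and $L^2$ norm $O(\lambda_k\theta^{1/2})$. We use the $L^2$ norm and Cauchy-Schwarz when the $k$-th factor is the one to be put in $L^\infty$. We sum over $\omega$ by Cauchy-Schwarz in the two \emph{other} factors. The gain is $(\mu\theta)^{-1}\|\nabla f\|_\infty$, which proves \eqref{move}. Below we use kernels and sum over $\omega$ in the same way.

\smallskip\noindent{\bf 3.} \emph{Proof of \eqref{NF3}: high frequencies of $\sA$.} Let $\vartheta=\max(\theta,\mu^{-1/2})$, so that $\tau=\mu\vartheta^2$. If $\vartheta\gtrsim1$, then $\theta\gtrsim1$, and the gain 1 given by \eqref{P1} is sufficient. So assume $\vartheta\ll1$. Take a dyadic number $\nu\le K$ with $\nu\sim\min(\mu\vartheta,K)$. Then $n^{3/2}\lesssim\nu\ll\mu$.

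We treat the three terms with $P_{>\nu}\sA$ separately. By \eqref{P1} and \eqref{adm}, $P_{>\nu}\sA'$ has gain $\nu^{-3/4}+K^{-1}\log^2K\lesssim1/n$, and $P_{>\nu}a$ has gain $\nu^{-1/4}$.

For a second bound on $P_{>\nu}a$, write $\B_\theta=\langle U_k,Z\rangle$, where $Z$ depends on the other two arguments. By \eqref{nf}, $\D Z$ consists of the function dual to $Q_\theta$ and of terms in which $\D$ falls on those arguments. Since $\mu\theta^{3/2}\le\tau\theta^{-1/2}$, the bilinear map giving $Z$ has norm $O(\theta^{-1/2})$ from $X^0\times X^0$ to $X^0_\tau$, apart from the weight. So \eqref{N1} gives the gain $(\tau/\nu)^{3/4}$.

If $\nu\sim K$, we have obtained the last gain in \eqref{list}. If $\nu\sim\mu\vartheta$, then $(\tau/\nu)^{3/4}\sim\vartheta^{3/4}\le\theta^{3/4}+1/n$.

\smallskip\noindent{\bf 4.} \emph{Proof of \eqref{NF3}: low frequencies of $\sA$.} We now write $\sA$ for $P_{\le\nu}\sA$. We shall obtain the gain $\tau/(\mu\theta)$, which is at least $\vartheta$. Fix one term of \eqref{theta}, with direction $\omega$, and write $b_k=b_{k,\omega}(-i\nabla)$.

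Only the part of $U_k$ in a sector of radius $\sim\lambda_k$ and opening $O(\vartheta)$ enters. Let $f_k$ be its half wave with sign $\pm_k$, and $f_k'$ its half wave with the opposite sign. On this sector the two eigenvectors equal $e(\omega)$ and $e(-\omega)$ up to $\vartheta$ times bump functions. Hence the $k$-th factor in the $k$-th term of \eqref{NF3} equals
\begin{equation}\label{three}
\sA_Lb_kf_k+[b_k,\sA_L]f_k+c_\omega b_k(\sA_yf_k'),\qquad|c_\omega|=1,
\end{equation}
up to terms with gain $\vartheta$. The contributions of $\sA_Lb_kf_k$, $k=1,2,3$, add up to zero pointwise, because the tensor is invariant and $\sA_L\in\g$.

For the other two terms we integrate by parts along $L$. With $p(\xi)=\operatorname{sgn}(\omega\cdot\xi)|\xi|-\omega\cdot\xi$ we have
\begin{equation}\label{Lf}
Lf_k=-ip(-i\nabla)f_k+\text{(a half wave of the localized $\D U_k$)},
\end{equation}
and $p$ is $\lambda_k\vartheta^2$ times a bump function on the sector. Renumber the arguments so that $\lambda_1=\mu$. Let $P$ be a smooth multiplier adapted to the box $|\omega\cdot\xi|\lesssim\mu$, $|\omega^\perp\cdot\xi|\lesssim\mu\vartheta$. We claim that
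\begin{equation}\label{pair}
\big\|P\big(p(-i\nabla)h_2\cdot h_3+h_2\cdot p(-i\nabla)h_3\big)\big\|_1\lesssim\tau\|h_2\|_2\|h_3\|_2
\end{equation}
for functions $h_2,h_3$ with Fourier support in the second and third sector. If $\lambda_2\sim\mu$, we estimate the two terms separately. Otherwise $\xi_2$ and $-\xi_3$ lie in one sector, and since $p$ is odd,
$$p(\xi_2)+p(\xi_3)=(\xi_2+\xi_3)\cdot\int_0^1\nabla p\big(z\xi_2-(1-z)\xi_3\big)\,dz .$$
The components of $\nabla p$ along $\omega$ and $\omega^\perp$ have sizes $\vartheta^2$ and $\vartheta$, and they are smooth on the scale of the sector. Those of $\xi_2+\xi_3$ have sizes $\mu$ and $\mu\vartheta$ on the box. Expansion in Fourier series proves \eqref{pair}.

\emph{The third term of \eqref{three}.} For the opposite half wave, the symbol in \eqref{Lf} is replaced by one that is elliptic of size $\lambda_k$. So $f_k'$ is $\lambda_k^{-1}$ times a bump multiplier applied to $Lf_k'$ minus a half wave of $\D U_k$. We integrate by parts. If $L$ falls on $\eta\sA_y$, it costs $\nu$. If it falls on the product of the other two factors, it costs $\lambda_k\vartheta^2$. This follows from \eqref{Lf} for $k=2,3$, and from \eqref{Lf} and \eqref{pair} for $k=1$. The gain is $\nu/\lambda_k+\vartheta^2\lesssim\vartheta$.

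\emph{The second term of \eqref{three}.} We use \eqref{ker} and \eqref{kernels}. The component of $h$ along $\omega$ gives the gain $\nu/\mu\lesssim\vartheta$. The other component gives a factor $(\mu\theta)^{-1}$ and a translate of $\partial_y\sA_L=LW+R$. By \eqref{WR}, the term with $R$ has gain $(\mu\theta)^{-1}$.

In the term with $W$ we integrate by parts once more. If $L$ falls on $\eta$ or on the factor of frequency $\mu$, it costs $\tau$ by \eqref{Lf}. The product of $W$ and that factor has Fourier support in the box of $P$. So by \eqref{pair} it also costs $\tau$ if $L$ falls on the product of the two remaining factors. The gain is $\tau/(\mu\theta)$.

In each of these integrals the coefficient is estimated in $L^2L^\infty$. At most one field is replaced by $\D U_k$, which is estimated in $L^2L^2$, and the others are estimated in $L^\infty L^2$. There are no boundary terms, because $\eta$ vanishes at the endpoints. All gains are sufficient by \eqref{list}, and \eqref{NF3} follows. \qed

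\end{document}
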